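\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bpg}{BP^{(\!(G)\!)}}
\newcommand{\mug}{MU^{(\!(G)\!)}}
\newcommand{\bpgm}[1]{BP^{(\!(G)\!)}\langle#1\rangle}
\newcommand{\bph}{BP\langle h\rangle}
\newcommand{\fp}[1]{\mathrm{fp}_{\le#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the finiteness of connective higher real $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

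\begin{abstract}
We give a short proof of the theorem of Carrick--Hill that the fixed points
of $\bpgm{m}$, and in particular the connective higher real $K$-theories
$eo_h$, are \emph{fp} spectra of type $h=m|G|/2$. Finiteness follows from a
degree count for additive polynomials and Nakayama's lemma on geometric
fixed points, with no induction on the group or the height. We also give
short proofs of their applications to Levy's Euler characteristic and to
generalized Moore spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chromatic homotopy theory sorts finite $2$-local spectra by their type
\cite{HS}. The \emph{fp} spectra of Mahowald--Rezk \cite{MR} form a
complementary hierarchy: an \emph{fp} spectrum of type $h$ has finite
homotopy once it is tensored with a finite spectrum of type greater than
$h$. The spectra $ko$ and $tmf$ are examples of types $1$ and $2$, and this
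finiteness accounts for much of their use in computations.

Candidates for analogues at greater heights come from the norms of Real
bordism. For a cyclic $2$-group $G$, the constructions of
Hill--Hopkins--Ravenel \cite{HHR} give $G$-spectra $\bpgm{m}$, which
Beaudry--Hill--Shi--Zeng \cite{BHSZ} related to Lubin--Tate theory at height
$m|G|/2$. Their fixed points include the connective higher real
$K$-theories $eo_h$. Our purpose is to simplify the proof of the following
result \cite[Theorems 1.1 and 2.5]{CH}.

\begin{theorem}[Carrick--Hill]\label{thm:main}
Let $G=C_{2^n}$ with $n\ge1$, and let $m\ge0$. For every subgroup
$H\subset G$, the fixed point spectrum $\bpgm{m}^H$ is fp of type exactly
$h=2^{n-1}m$.
\end{theorem}

Carrick and Hill use this theorem to restrict which finite spectra can
exist. Following Levy \cite[Section 7]{Levy}, for $E$ an \emph{fp} spectrum
of type $\le h$ and $F$ a finite spectrum of type $>h$, put
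\[\chi_E(F)=\sum_i(-1)^i\log_2|\pi_i(E\otimes F)|.\]
We also shorten the passage to their applications
\cite[Theorems 1.2 and 1.3]{CH}.

\begin{theorem}[Carrick--Hill]\label{thm:chi}
Let $h=2^{n-1}m\ge1$. Every value of $\chi_{\bph}$ is a multiple of $2^n$.
Consequently, a generalized Moore spectrum
$\Sph/(2^{i_0},v_1^{i_1},\ldots,v_h^{i_h})$ can exist only if the $2$-adic
valuation of $i_0i_1\cdots i_h$ is greater than that of $h$.
\end{theorem}

The main observation is that finiteness in Theorem \ref{thm:main} comes down
to a comparison of two \emph{compact} $\mug$-modules. Such a comparison can
be made on geometric fixed points, where equivariant quotients become
ordinary iterated cofibers.

\subsection{Earlier work}
The proof in \cite{CH} is the only previous proof of Theorem \ref{thm:main}
that we know. We keep its plan of reducing to $H\underline\Z$ by a
nilpotence statement in underlying homotopy. That statement, our Theorem
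\ref{thm:algebra}, is \cite[Theorem 3.1]{CH}. Our proof of it is different,
although additive polynomials appear for $G=C_4$ in \cite[Example 3.9]{CH},
and related finite quotients of the dual Steenrod algebra appear in
\cite{BHLSZ1}. Corollary \ref{cor:regular} and its deduction, the isotropy
separation step in Theorem \ref{thm:lower}, and the statements and overall
plan of Section \ref{sec:ktheory} also come from \cite{CH}. No result of
that paper is assumed here.

Geometric fixed points of equivariant quotients are studied in
\cite[Section 6]{BHLSZ2}. The principle that a conservative family of tensor
functors detects thick ideals of compact objects is due to
Barthel--Castellana--Heard--Sanders \cite{BCHS}, following Balmer
\cite{Balmer}. We prove the instance we need directly, using a standard
model of Miller's finite localization \cite{Miller}.

\subsection{Notation and conventions}
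\begin{enumerate}
\item Spectra and coefficient rings are $2$-local. When we call a spectrum
\emph{fp}, we refer to its $2$-completion. Completion does not affect tensor
products with finite spectra of positive type.
\item We fix $G=C_{2^n}$ with generator $\gamma$, and put $r=|G|/2$ and
$h=mr$. We write $G\cdot x$ for the list $x,\gamma x,\ldots,\gamma^{r-1}x$,
and $\rho$ for the regular representation of $C_2$.
\item We abbreviate $R=\mug$ and $X=\bpgm{m}$.
\item We put $v_0=2$ and $I_k=(v_0,\ldots,v_{k-1})$.
\item An ordinary spectrum $E$ is regarded as a $G$-spectrum by inflation.
Thus $(E\otimes M)^H\simeq E\otimes M^H$ and
$\Phi^H(E\otimes M)\simeq E\otimes\Phi^HM$.
\end{enumerate}

\section{Outline of results and methods}

Call a spectrum \emph{$\pi$-finite} if the direct sum of its homotopy groups
is finite. Such spectra form the thick subcategory generated by $H\F_2$. A
bounded below spectrum $E$ is \emph{fp of type $\le h$} if $E\otimes F$ is
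$\pi$-finite for every finite $F$ of type $>h$ \cite[Section 3]{MR}. It has
\emph{type $h$} if $h$ is the least such integer. We write $\fp{h}$ for the
category of \emph{fp} spectra of type $\le h$.

\subsection{Norms of Real bordism}
The spectrum $R=N_{C_2}^GMU_\R$ is a $G$-commutative ring. The spectrum
$\bpg=N_{C_2}^GBP_\R$ is an $R$-module, and the Real Quillen idempotent
makes it a retract of $R$ as a homotopy ring. For
$\bar x\in\pi^{C_2}_{k\rho}R$, let $\Sph[\bar x]$ be the free associative
$C_2$-ring on $S^{k\rho}$. The equivariant quotient of
\cite[Section 2.4]{HHR} is
\[R/(G\cdot\bar x)=R\otimes_{N_{C_2}^G\Sph[\bar x]}\Sph.\]
The quotient of an $R$-module by a list of classes is its tensor product
over $R$ with these modules, with a colimit if the list is infinite. We use
three standard facts.

\begin{enumerate}
\item[(A)] (\cite[Section 5.4]{HHR}, \cite[Section 1.3]{BHSZ}.) One has
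\[P:=\pi_*^e\bpg=\Z_{(2)}[G\cdot t_1,G\cdot t_2,\ldots],\]
with $|t_i|=2(2^i-1)$ and $\gamma^rt_i=-t_i$. The left unit $BP_*\to P$
classifies a $2$-typical formal group law $\cF$. With $t_0=1$, the series
\[\psi(x)=\sum_{i\ge0}{}^{\gamma\cF}\,t_ix^{2^i}\]
is a strict isomorphism $\cF\to\gamma\cF$, and
\begin{equation}\label{eq:composite}
(\gamma^{r-1}\psi)\circ\cdots\circ(\gamma\psi)\circ\psi=-[-1]_\cF.
\end{equation}

\item[(B)] (\cite{HK}, \cite[Section 5]{HHR}.) One has
$\Phi^{C_2}BP_\R\simeq H\F_2$, and restriction is an isomorphism
$\pi^{C_2}_{*\rho}\bpg\cong P$. We write $\bar x$ both for the lift of
$x\in P$ and for its image in $\pi^{C_2}_{*\rho}R$.

\item[(C)] (The reduction theorem \cite[Theorem 6.5]{HHR}, in its
$2$-typical form.) One has
$\bpg/(G\cdot\bar t_1,G\cdot\bar t_2,\ldots)\simeq H\underline\Z$.
\end{enumerate}

By definition,
\[X=\bpgm{m}=\bpg/(G\cdot\bar t_{m+1},G\cdot\bar t_{m+2},\ldots).\]
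This $G$-spectrum is connective, since norms, tensor products and colimits
preserve connectivity. Its underlying spectrum $X^e$ is an $MU$-module
through the left unit, with homotopy
\[A:=\pi_*X^e=P/(G\cdot t_i\mid i>m).\]
Fact (C) gives the case $m=0$ of Theorem \ref{thm:main}, as it does in
\cite{CH}.

We also use the formal properties of geometric fixed points
\cite[Section 2.5]{HHR}. The functors $\Phi^H$ are symmetric monoidal,
preserve colimits and jointly detect zero objects, and there is a symmetric
monoidal equivalence $\Phi^HN_{C_2}^H\simeq\Phi^{C_2}$.

\subsection{Finite spectra}
If $F$ is finite of type $>h$, then $v_i^{-1}MU\otimes F=0$ for
$0\le i\le h$ \cite[Section 2]{Ravenel}. Also
$v_i^{-1}MU\otimes H\F_2=0$ for every $i$. Generalized Moore spectra exist
in every type \cite{HS}. Finally, $MU_*$ is free over $BP_*$ and
$MU_*F=MU_*\otimes_{BP_*}BP_*F$. Hence for an $MU$-module $E$, the
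K\"unneth spectral sequence \cite[IV.4.1]{EKMM} takes the form
\begin{equation}\label{eq:kunneth}
\mathrm{Tor}^{BP_*}(\pi_*E,BP_*F)\Longrightarrow\pi_*(E\otimes F).
\end{equation}

\subsection{Two compact modules}
For a finite spectrum $F$ of type $>h$, set
\begin{equation}\label{eq:QY}
Q=R/(G\cdot\bar t_1,\ldots,G\cdot\bar t_m),\qquad
Y=F\otimes R/(G\cdot\bar t_{m+1},\ldots,G\cdot\bar t_h).
\end{equation}
The definitions and (C) give
\begin{equation}\label{eq:basechange}
\bpgm{h}\otimes_RY\simeq F\otimes X,\qquad
X\otimes_RQ\simeq H\underline\Z.
\end{equation}
In Sections \ref{sec:algebra} and \ref{sec:quotients} we show that every
$Q$-acyclic $R$-module is $Y$-acyclic. In Section \ref{sec:fp}, compactness
turns this into a finite construction of $F\otimes X$ from
$F\otimes H\underline\Z$, and a Gysin sequence shows that the type is
exactly $h$. Section \ref{sec:ktheory} is needed only for Theorem
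\ref{thm:chi}.

\begin{remark}
In \cite{CH}, the algebraic step is a double induction on $|G|$ and $m$
using the recursive formulas of \cite{BHSZ}. It is lifted to spectra by
means of a Koszul filtration, two more inductions on $|G|$, Burklund's
finite ring spectra \cite{Burklund}, and the classification of thick ideals
of finite $G$-spectra \cite{BHNNNS}. The exact type is then deduced from
relations in $K_0(\fp{h})$. None of these ingredients enters our proof of
Theorem \ref{thm:main}. Our proof of Theorem \ref{thm:chi} also avoids the
Burklund--Levy theorem on the rational $K$-theory of finite spectra of type
$>h$.
\end{remark}

\section{The underlying formal group law}\label{sec:algebra}

\begin{theorem}\label{thm:algebra}
For $1\le i\le m$ and $g\in G$, the element $gt_i$ lies in the radical of
the ideal
\[(v_0,\ldots,v_h,\,G\cdot t_{m+1},\ldots,G\cdot t_h)\subset P.\]
\end{theorem}

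\begin{proof}
Let $P\to\kappa$ be a map to a field that kills this ideal. We must show
that it kills $\gamma^jt_i$ for $1\le i\le m$ and $0\le j<r$.

The field $\kappa$ has characteristic $2$. Over it, $\cF$ has height $>h$,
and so do the isomorphic laws $\gamma^j\cF$. A $2$-typical law of height
$>h$ agrees with $x+y$ in degrees below $2^{h+1}$. Indeed, its parameters
$v_1,\ldots,v_h$ vanish, and by the grading of $BP_*$ no other $v_i$ occurs
in those degrees. Modulo $x^{2^{h+1}}$ we therefore have
\[-[-1]_\cF(x)\equiv x,\qquad
(\gamma^j\psi)(x)\equiv p_j(x):=x+\sum_{i=1}^m(\gamma^jt_i)x^{2^i}.\]
By \eqref{eq:composite}, the polynomial $p_{r-1}\circ\cdots\circ p_0$ is
congruent to $x$. Its degree is at most $2^{mr}=2^h$, so it equals $x$.
Degrees multiply under composition over a field, so each $p_j$ has degree
one.
\end{proof}

\begin{corollary}\label{cor:regular}
The sequence $v_0,\ldots,v_h$ is regular on $A$, and
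$d:=\dim_{\F_2}A/I_{h+1}$ is finite and odd.
\end{corollary}

\begin{proof}
The ring $A$ is torsion free, and $A/2$ is polynomial on $h$ generators. By
the theorem these are nilpotent modulo $v_1,\ldots,v_h$, so $d$ is finite.
Thus $v_1,\ldots,v_h$ is a homogeneous system of parameters in a polynomial
ring, and hence a regular sequence. With degrees halved, the Poincar\'e
series of $A/I_{h+1}$ is then
\[\prod_{i=1}^h(1-x^{2^i-1})\Big/\prod_{i=1}^m(1-x^{2^i-1})^r.\]
Letting $x\to1$ expresses $d$ as a ratio of odd integers.
\end{proof}

\section{A Nakayama lemma for equivariant quotients}\label{sec:quotients}

\subsection{Geometric fixed points}
For each $H\subset G$ we define a ring map $\varphi_H:P\to\pi_*\Phi^HR$.
For $H=e$ it is the inclusion $P\to\pi_*^eR$. For $H\ne e$, the norm
multiplication of $R$ gives a map of commutative ring spectra
\begin{equation}\label{eq:diagonal}
\Phi^{C_2}R\simeq\Phi^HN_{C_2}^HR\longrightarrow\Phi^HR,
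\end{equation}
where restrictions are left implicit. We let $\varphi_H(x)$ be the image of
$\Phi^{C_2}(\bar x)$. This map halves degrees, and on $BP_*$ it factors
through $\pi_*\Phi^{C_2}BP_\R=\F_2$. Hence
\begin{equation}\label{eq:vanish}
\varphi_H(v_i)=0\qquad\text{for all $i\ge0$ and $H\ne e$.}
\end{equation}

\begin{lemma}\label{lem:quotient}
Let $x\in P$ be homogeneous. The $R$-module $R/(G\cdot\bar x)$ is
dualizable. For every $H\subset G$ and every set $T\subset G$ of
representatives for $G/HC_2$, there is an equivalence of $\Phi^HR$-modules
\[\Phi^H\big(R/(G\cdot\bar x)\big)\simeq
(\Phi^HR)/\big(\varphi_H(gx)\mid g\in T\big),\]
where the right side is an ordinary iterated cofiber.
\end{lemma}

\begin{proof}
For $H\supset C_2$, let $N_R^H(M)=R\otimes_{N_{C_2}^HR}N_{C_2}^HM$ be the
relative norm from $C_2$-equivariant to $H$-equivariant $R$-modules; see
\cite{BH}. Since the norm preserves tensor products and geometric
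realizations, $N_R^H$ is symmetric monoidal and
\[R/(G\cdot\bar x)\simeq N_R^G(R\otimes_{\Sph[\bar x]}\Sph)
\simeq N_R^G(R/\bar x).\]
The ordinary cofiber $R/\bar x$ is dualizable, and hence so is its image
under $N_R^G$.

For $H\ne e$, the double coset formula identifies the restriction of this
module to $H$ with the tensor product over $R$ of the modules
$N_R^H(R/g\bar x)$, for $g\in T$. It remains to apply $\Phi^H$ and note that
\[\Phi^HN_R^H(M)\simeq\Phi^HR\otimes_{\Phi^{C_2}R}\Phi^{C_2}M,\]
with base change along \eqref{eq:diagonal}. The case $H=e$ follows by
restricting the double coset formula for $C_2$ to the trivial group.
\end{proof}

\subsection{Acyclic modules}
Let $F$, $Q$ and $Y$ be as in \eqref{eq:QY}.

\begin{proposition}\label{prop:nakayama}
If $M$ is an $R$-module with $M\otimes_RQ=0$, then $M\otimes_RY=0$.
\end{proposition}

\begin{proof}
Fix $H\subset G$. It suffices to show that $W=\Phi^H(M\otimes_RY)$ is zero.
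The ring $P$ acts on $\pi_*W$ through $\varphi_H$, and the elements that act
locally nilpotently form a radical ideal $J\subset P$.

Let $m<i\le h$ and $g\in G$. Choosing $T$ to contain $g$ in Lemma
\ref{lem:quotient} shows that $W$ has the form $W'/\varphi_H(gt_i)$ for a
$\Phi^HR$-module $W'$. So $(gt_i)^2$ kills $\pi_*W$, and $gt_i\in J$.

The ideal $J$ also contains $v_i$ for $0\le i\le h$. For $H\ne e$ this is
\eqref{eq:vanish}. For $H=e$, the spectrum $v_i^{-1}W$ is the tensor product
of $F$ with a $v_i^{-1}MU$-module, and so it vanishes.

By Theorem \ref{thm:algebra}, $J$ contains $gt_i$ for all $1\le i\le m$ and
$g\in G$. On the other hand, Lemma \ref{lem:quotient} gives
\[W/\big(\varphi_H(gt_i)\mid 1\le i\le m,\ g\in T\big)
\simeq\Phi^H(M\otimes_RQ\otimes_RY)=0.\]
Local nilpotence passes to cofibers. The last element in this list thus acts
both invertibly and locally nilpotently on the homotopy of the quotient of
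$W$ by the others, so that quotient is zero. Removing the elements one at a
time gives $W=0$.
\end{proof}

\section{The \emph{fp} type of $\bpgm{m}^H$}\label{sec:fp}

Since $X^H$ is connective, and is $H\Z$ when $m=0$, the two theorems of this
section prove Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
If $F$ is finite of type $>h$, then $F\otimes X^H$ is $\pi$-finite for every
$H\subset G$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:quotient}, the modules $Q$ and $Y$ are dualizable, hence
compact. Let $DQ$ be the dual of $Q$, and form the cofiber sequence
\[Q\otimes_RDQ\xrightarrow{\ \mathrm{ev}\ }R\xrightarrow{\ u\ }U.\]
The triangle identity gives a section of $\mathrm{ev}\otimes_RQ$, so
$u\otimes_RQ$ is null. Write $U^k$ for the $k$th tensor power over $R$, and
let
\[L=\mathrm{colim}\big(R\xrightarrow{u}U\xrightarrow{1\otimes u}U^2
\xrightarrow{1\otimes u}\cdots\big).\]
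Then $L\otimes_RQ=0$, and Proposition \ref{prop:nakayama} gives
$L\otimes_RY=0$.

Since $Y$ is compact, the map $Y\to Y\otimes_RU^k$ is null for some $k$. So
$Y$ is a retract of the fiber of this map, which has a finite filtration
with layers
\[Y\otimes_RQ\otimes_R(DQ\otimes_RU^j),\qquad 0\le j<k.\]
The modules $DQ\otimes_RU^j$ are compact, so they lie in the thick
subcategory generated by the $R\otimes G/K_+$ for $K\subset G$. Hence $Y$
lies in the thick subcategory generated by the
$(Y\otimes_RQ)\otimes G/K_+$.

Now tensor over $R$ with $\bpgm{h}$. By \eqref{eq:basechange}, the
$G$-spectrum $F\otimes X$ lies in the thick subcategory generated by the
$F\otimes H\underline\Z\otimes G/K_+$. The $H$-fixed points of each of these
are a finite sum of copies of $F\otimes H\Z$. This is $\pi$-finite because
$F$ is finite and rationally trivial.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $m\ge1$, and let $F=\Sph/(v_0^{i_0},\ldots,v_{h-1}^{i_{h-1}})$ be a
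generalized Moore spectrum of type $h$. Then $F\otimes X^H$ is not
$\pi$-finite for any $H\subset G$.
\end{theorem}

\begin{proof}
Put $Z=v_h^{-1}MU\otimes F\otimes X$. By Corollary \ref{cor:regular} and
\eqref{eq:kunneth},
\[\pi_*(F\otimes X^e)=A/(v_0^{i_0},\ldots,v_{h-1}^{i_{h-1}}),\]
a nonzero module on which $v_h$ acts injectively. The action map
$MU\otimes F\otimes X^e\to F\otimes X^e$ is $MU$-linear and surjective on
homotopy groups. Inverting $v_h$ shows that $\pi_*Z^e\ne0$.

Suppose that $F\otimes X^H$ is $\pi$-finite, so that $Z^H=0$. For $K\ne e$,
the map \eqref{eq:diagonal} makes $\Phi^KX$ a homotopy module over
$\Phi^{C_2}BP_\R=H\F_2$, whence $\Phi^KZ=0$. It follows that
$EG_+\otimes Z\simeq Z$, and so $Z_{hH}\simeq Z^H=0$.

Let $\lambda$ be a faithful complex character of $H$. The Thom isomorphism
for the factor $v_h^{-1}MU$ gives
$(S^\lambda\otimes Z)_{hH}\simeq\Sigma^2Z_{hH}=0$. From the cofiber sequence
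$S(\lambda)_+\to S^0\to S^\lambda$ we obtain
$(S(\lambda)_+\otimes Z)_{hH}=0$. The circle $S(\lambda)$ has one free
$0$-cell and one free $1$-cell, so this spectrum is the cofiber of
$1-g:Z^e\to Z^e$ for a generator $g$ of $H$. Thus $1-g$ acts invertibly on
$\pi_*Z^e$. But $(1-g)^{|H|}$ is divisible by $2$ in $\Z[H]$, and $\pi_*Z^e$
is a nonzero $2$-power torsion group because $F$ has positive type. This is
a contradiction.
\end{proof}

\section{$K$-theory and Euler characteristics}\label{sec:ktheory}

In this section $m\ge1$. The restriction is necessary, since
$\chi_{H\Z}(\Sph/2)=1$.

\subsection{Relations from the Burnside ring}
Let $\Omega(G)$ be the Burnside ring of $G$. A finite based $G$-complex
$\Lambda$ has a class $[\Lambda]\in\Omega(G)$, the alternating sum of its
cells other than the basepoint. The \emph{mark} of $[\Lambda]$ at
$K\subset G$ is the reduced Euler characteristic of $\Lambda^K$. The marks
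give a ring isomorphism $\Omega(G)\otimes\Q\cong\prod_{K\subset G}\Q$.

\begin{theorem}\label{thm:relation}
For every $H\subset G$, one has $[X^e]=|H|\cdot[X^H]$ in
$K_0(\fp{h})\otimes\Q$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:upper}, there is an additive map
$\theta:\Omega(G)\to K_0(\fp{h})$ with $\theta[G/K]=[X^K]$. Filtering by
cells shows that $\theta[\Lambda]=[(\Lambda\otimes X)^G]$ for every finite
based $G$-complex $\Lambda$.

The module $R/\bar t_i$ has two cells, of dimensions $0$ and
$(2^i-1)\rho+1$. Filter $Q=\bigotimes_iN_R^G(R/\bar t_i)$ by the number of
tensor factors in the top cell, as in \cite[Section A.3.4]{HHR}. This finite
filtration has associated graded $R\otimes\Lambda$, where now
\[\Lambda=\bigwedge_{i=1}^mN_{C_2}^G\big(S^0\vee S^{(2^i-1)\rho+1}\big).\]
For every $K\subset G$ we therefore have
\[\theta\big([G/K]\cdot[\Lambda]\big)=[(Q\otimes_RX)^K]=[H\Z]
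=[ku]-[\Sigma^2ku]=0.\]
So $\theta$ kills the ideal generated by $[\Lambda]$.

For $K\ne e$, the space $\Lambda^K$ is
$\bigwedge_{i=1}^m(S^0\vee S^{2^i})^{\wedge|G/K|}$, with reduced Euler
characteristic $2^{m|G/K|}\ne0$. Rationally, the ideal generated by
$[\Lambda]$ thus contains every element whose mark at $e$ is zero. One such
element is $[G/e]-|H|\cdot[G/H]$.
\end{proof}

\subsection{Euler characteristics}

\begin{proposition}\label{prop:odd}
With $d$ as in Corollary \ref{cor:regular}, one has
$\chi_{X^e}=d\cdot\chi_{\bph}$.
\end{proposition}

\begin{proof}
Let $F$ be finite of type $>h$. By Landweber's filtration theorem
\cite{Landweber}, $BP_*F$ has a finite filtration whose quotients are shifts
of modules $BP_*/I_k$ with $k$ finite. Each $k$ is at least $h+1$, since
$v_h^{-1}BP_*F=0$. Let $c$ count the quotients with $k=h+1$, with signs
given by the parity of the shifts.

Let $E$ be $X^e$ or $\bph$. In both cases $v_0,\ldots,v_h$ is regular on
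$\pi_*E$, and $V=\pi_*E/I_{h+1}$ is finite and evenly graded. So
$\mathrm{Tor}^{BP_*}(\pi_*E,BP_*/I_k)$ is the homology of the Koszul complex
of $v_{h+1},\ldots,v_{k-1}$ on $V$. Its Euler characteristic in the total
grading is $\dim V$ if $k=h+1$, and is zero if $k>h+1$. The initial page of
\eqref{eq:kunneth} is therefore finite, with Euler characteristic
$c\cdot\dim V$. Hence $\chi_E(F)=c\cdot\dim V$. Finally, $\dim V$ is $d$ for
$X^e$ and $1$ for $\bph$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
The integer $\chi_E(F)$ is additive on cofiber sequences in $E$. Theorem
\ref{thm:relation} and Proposition \ref{prop:odd} thus give
\[d\cdot\chi_{\bph}=\chi_{X^e}=2^n\cdot\chi_{X^G}.\]
Since $d$ is odd, the first claim follows. If
$F=\Sph/(v_0^{i_0},\ldots,v_h^{i_h})$, then
\[\pi_*(\bph\otimes F)=\Z_{(2)}[v_1,\ldots,v_h]/(v_0^{i_0},\ldots,v_h^{i_h})\]
is evenly graded of length $i_0\cdots i_h$. Writing $h=2^{n-1}m$ with $m$
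odd gives the second claim.
\end{proof}

\end{document}
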